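# TWO-SITE NEGATIVE-U CENTERS AND THE d-WAVE $T_c$ OF MERCURY CUPRATES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We calculate how randomly placed centers of fluctuating valence change the $T_c$ of a d-wave BCS layer, to all orders in their coupling to the carriers. The initial shift is an exact difference between a non-negative pairing term and a pair-breaking term. For a wide class of orbitals, the Born formula evaluated with the exact valence correlations is a lower bound on the enhancement, and this bound extends to finite concentration. The Hg-Hg bonding orbital belongs to this class on cuprate-like Fermi surfaces. Such two-site centers can raise $T_c$ even far from valence degeneracy, whereas tetragonal single-site centers never do. We also obtain a sharp ceiling on the pairing that one center can supply.

## INTRODUCTION

In this paper, we give a quantitative theory of a proposal by Geballe, Moyzhes and Dickinson [1]. They suggested that Hg, Tl, Pb and Bi ions in the reservoir layers add to the pairing as negative-U centers, and that $Hg_2^{+2}$ is the most effective because its orientation fits d-wave order. Their argument was empirical. It left open whether the pairing outweighs the scattering by the same centers, which breaks d-wave pairs. Later accounts require the two valences to be degenerate to within about $k_BT$ [2].

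For s-wave hosts, negative-U centers have been treated by diagram summations [3], by Monte Carlo simulation [4], and as charge Kondo impurities [5,6]. The closest work is that of Dzero and Schmalian [6], who found in the Nagaoka-Suhl approximation that pairing wins in such a host. Oganesyan et al. treated pair tunneling through the centers [7]. In the Born approximation, dynamic scatterers are known to help s-wave pairing and, when slow, to harm d-wave pairing [8]. Anisotropy of a static scatterer can weaken pair breaking [9]. Numerical work shows that disorder can raise a d-wave $T_c$ by a different route, the enhancement of spin fluctuations [10].

We know of no treatment that fixes the sign or bounds the size of the negative-U effect in a d-wave host at arbitrary coupling. We supply one, using the known solution for a time-dependent phase shift [11]. The proofs are in the appendix.

## THEORY

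### Negative-U Centers As Fluctuating Scatterers

We set $\hbar=k_B=1$, $\omega_n=(2n+1)\pi T$ and $s_n={\rm sgn}\,\omega_n$. The $CuO_2$ layer is a wide band with density of states $N_0$ per spin and per Cu. Its own pairing interaction is $\lambda\phi(k)\phi(k')c_nc_m$, with cutoff $c_n=e^{-|\omega_n|/\omega_c}$. The d-wave form factor obeys $\langle\phi^2\rangle_F=1$, where $\langle\ \rangle_F$ is the Fermi surface average. The transition temperature without centers is $T_0$.

There are $x$ centers per Cu, half oriented along each axis $\alpha$. Each couples to one conduction orbital $\psi$, whose weight on the Fermi surface is $W_\alpha(k)\ge0$, with $\langle W_\alpha\rangle_F=1$. The geometry enters through

$$\eta=|\langle W_\alpha\phi\rangle_F|,\qquad \kappa=\langle W_\alpha\phi^2\rangle_F/\eta^2-1. \tag{1}$$

Thus $\kappa$ is the relative variance of the gap sampled by one center.

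A center is a nonmagnetic quantum system whose state gives both spins a phase shift $\delta$. By the Friedel rule it binds $q=2\delta/\pi$ electrons, which we call its valence. In imaginary time it follows a path $\delta(\tau)=\sum_l\delta_l\zeta^l$, where $\zeta=e^{-2\pi iT\tau}$, and $q_l=2\delta_l/\pi$. Its Hamiltonian is arbitrary, provided that the path weights are non-negative and even under $\tau\to-\tau$. The carriers multiply each weight by [11,12]

$$\exp\Big(-4\sum_{l>0}l\,|\delta_l|^2\Big), \tag{2}$$

apart from a potential that we absorb in the Hamiltonian. Brackets $\langle\ \rangle$ denote the full average over paths.

Two standard kinds of negative-U center are included. The first is a broad level whose energy follows a bond length moving in any potential [12]. The second is a center of electronic origin that exchanges pairs with the band,

$$H=\varepsilon\,p^\dagger p+J(p^\dagger\psi_\downarrow\psi_\uparrow+{\rm h.c.}), \tag{3}$$

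where $p^\dagger$ fills the center with a pair. To all orders in $J$, Eq. (3) is a sum over paths that jump between $\delta=0$ and $\delta=\pi$ [13].

On a given path, the dimensionless scattering matrix in Matsubara space is

$$t=(\cot\delta-is)^{-1}. \tag{4}$$

We need $\sigma_n=s_n\,{\rm Im}\langle t_{nn}\rangle$ and the symmetric matrix $P_{nm}=\langle|t_{nm}|^2\rangle$. We average over positions with the usual self-consistent T-matrix theory [14]. This treats the centers as independent and requires scattering rates small compared with the Fermi energy, though not compared with $T_c$. All statements below refer to the mean-field d-wave $T_c$ of this model.

### Pairing And Pair Breaking

Let $R=e^{-\pi T/\omega_c}$ and $b_n=c_n/|2n+1|$, and define

$$A=\frac4{\pi^2}\sum_{n,m}P_{nm}b_nb_m,\qquad B=\frac4{\pi^2}\sum_n\sigma_nb_n^2,\qquad G=A-B,\qquad S=G-\kappa B. \tag{5}$$

Here $G$ measures pairing, and $B$, which lies between 0 and 1, measures scattering. The initial slope is

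$$\frac{dT_c}{dx}=\frac{\sinh y}{y}\,\frac{\eta^2S(T_0)}{4N_0},\qquad y=\frac{2\pi T_0}{\omega_c}. \tag{6}$$

At finite concentration, for any $T\ge T_0$,

$$T\ln\frac{T}{T_0}<\frac{x\,\eta^2S(T)}{4N_0}\quad\Longrightarrow\quad T_c\ge T. \tag{7}$$

Both statements are derived in Appendix A.

Our first main result is a closed form for $G$ and $B$. For each path, define on the unit disk

$$\Phi(z)=i\delta_0+2i\sum_{l>0}\delta_lz^l,\qquad X={\rm Re}[\Phi(z)-\Phi(z')],\qquad Y={\rm Im}[\Phi(z)+\Phi(z')].$$

Let $\iint$ denote integration of both $z=re^{i\theta}$ and $z'$ over $r<R$, with measure $dr\,d\theta/2\pi$. Then (Appendix B)

$$G=\frac4{\pi^2}\iint\langle\sinh^2X\rangle\left[\frac1{|1-z\bar z'|^2}+\frac1{|z-z'|^2}\right], \tag{8}$$

$$B=\frac4{\pi^2}\iint\frac{\langle1-\cosh X\cos Y\rangle}{|1-z\bar z'|^2}. \tag{9}$$

Hence $G\ge0$, with equality only when the valence is frozen. For an isotropic gap $\kappa=0$, and Anderson's theorem becomes an inequality: every fluctuating center raises $T_c$, at any coupling.

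Our second main result controls the d-wave case. *If $\kappa\le1$, then for every center and every coupling strength*

$$S\ \ge\ \sum_{l\ne0}\big[a_l-(1+\kappa)d_l\big]\langle|q_l|^2\rangle-\kappa\,d_0\langle q_0^2\rangle, \tag{10}$$

$$a_l=\sum_nb_nb_{n-l},\qquad d_l=2\sum_{n\ge|l|}b_n^2,$$

*and each square bracket is positive* (Appendix C).

The right side involves only the mean valence and the exact valence susceptibility $\chi$, because $\langle|q_l|^2\rangle=T\chi(2\pi ilT)$ for $l\neq0$ and $\langle q_0^2\rangle=\langle q\rangle^2+T\chi(0)$. Every dynamic component counts in favor of superconductivity, and only the static one counts against it. The bound becomes an equality to leading order in the phase shift.

### Mercury Cuprates

Consider first a single 6s orbital on a tetragonal site. Its weight $W$ has fourfold symmetry and is orthogonal to every d-wave function. Appendix A then gives $T_c\le T_0$ at all $x$, whatever the strength of the negative U. The same cancellation is familiar for Kondo impurities [15]. In this model, random single-site Tl or Bi centers cannot supply the enhancement proposed in [1].

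The Hg-Hg bond is different. An s orbital above a Cu site couples to the band with an amplitude proportional to $D=(\cos k_x-\cos k_y)/2$ [16]. The bonding combination of two neighbors along $x$ therefore has

$$W_x\propto D^2(1+\cos k_x). \tag{11}$$

This weight vanishes at the nodes and at one pair of antinodes, so the dimer samples mainly one sign of the gap.

We take $\phi\propto D$ and the usual hole-like Fermi surfaces with second-neighbor hopping one third of the first,

$$\cos k_x+\cos k_y-\tfrac23\cos k_x\cos k_y=m,\qquad 0.5\le m\le0.6. \tag{12}$$

Appendix D shows that on all of them

$$\kappa<0.6,\qquad \eta^2>0.6. \tag{13}$$

The Hg dimer thus satisfies the condition for Eq. (10). Two cases, worked out in Appendix E, show that pairing does win.

The first is the center of Eq. (3) at order $J^2$. With $L={\rm artanh}\,R$,

$$S\ \ge\ 8(N_0J)^2\,\frac T\varepsilon\tanh\frac{\varepsilon}{2T}\;L\,[2L-(1+\kappa)R]. \tag{14}$$

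Since $L>R$, this is positive for every $\varepsilon$ and every cutoff. Weakly coupled dimers always raise $T_c$.

The second case is nonperturbative. Let $\delta$ jump between $0$ and $\pi/\sqrt2$. At this Toulouse point, the valence has the path weights of a spinless resonant level [17]. Let that level have half-width $\pi T$ and energy $\varepsilon$. For $\omega_c/T$ sufficiently large, and to all orders in the tunneling,

$$S\ \ge\ 0.06\,(2\pi T/\varepsilon)^2\qquad\text{for every }\varepsilon\ge4\pi T. \tag{15}$$

In neither case is degeneracy within $k_BT$ needed for an increase of $T_c$.

### Limits Under Pressure

According to [1], pressure improves both the Hg-Hg spacing and the overlap with the $CuO_2$ layer. Equation (14) puts this in quantitative form: the guaranteed gain grows as $J^2$, and it grows with decreasing $|\varepsilon|$ until $|\varepsilon|\sim T$.

Our third main result limits all such tuning. *For every center in the model,*

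$$G\ \le\ (4L^2-d_0)/\pi^2, \tag{16}$$

*and the right side cannot be lowered* (Appendix F). It is approached by a very light, very soft center of unrestricted valence. Since $S\le G$, it also bounds the slope in Eq. (6).

For a sense of scale, assume $N_0=1\ {\rm eV}^{-1}$ and $R=0.9$, which corresponds to $\omega_c\approx30T$. No center can then give an initial slope above $21\eta^2$ K per percent of centers. With $N_0J=0.1$ and $\varepsilon=0$, Eq. (14) gives $S\gtrsim0.09$. Equation (7) then takes $T_c$ from 100 K to about 115 K or more at $x=0.1$. This last figure is a lowest-order estimate with assumed parameters.

## CONCLUSION

Within an impurity model of the reservoir layer, the two-site hypothesis of [1] survives the inclusion of pair breaking, and its single-site counterpart does not. The deciding quantity is the variance of the gap over the orbital to which the center couples. When $\kappa\le1$, as it is for the Hg-Hg bond, the valence correlations give a lower bound on the enhancement at any coupling. The pairing per center has a sharp upper bound.

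We have not shown that fluctuating dimers exist in the mercury cuprates, or that they cause the observed pressure dependence, for which an explanation within the $CuO_2$ layers has also been advanced [18]. Phase fluctuations, periodic arrays of centers, and centers with a low-lying paramagnetic valence lie outside the model. A measurement of the valence susceptibility of the Hg layer would test the mechanism through Eqs. (7) and (10).

## APPENDIX

### A. The Gap Equation

In a wide band, the local normal Green function is $-i\pi N_0s_n$ whatever the self-energy. Closed loops with one anomalous line vanish. At $T_c$, therefore, the path weights and $t$ are those of a single center.

The potential is $-\tan\delta/\pi N_0$, and the T-matrix is $-t/\pi N_0$. Because $t$ is real in imaginary time, $t_{-1-n,-1-m}=\bar t_{nm}$. The two members of a Cooper pair see the same path, so their joint amplitude is $P_{nm}$.

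Positivity of the spectral weight of the T-matrix gives $\sigma_n\ge0$. The same property of the full local Green function, $\pi N_0(-is_n+\langle t_{nn}\rangle)$, gives $\sigma_n\le1$. Since $\sum_nb_n^2\le\pi^2/4$, we have $0\le B\le1$.

Let $f_n(k)$ be the energy-integrated anomalous function. The linearized gap equation is the stationarity condition of

$$Q=\sum_n|\omega_n|\langle f_n^2\rangle_F-\lambda\pi T\Big(\sum_nc_n\langle\phi f_n\rangle_F\Big)^2+\frac{x}{2\pi N_0}\sum_\alpha\Big[\sum_n\sigma_n\langle W_\alpha f_n^2\rangle_F-\sum_{n,m}P_{nm}\langle W_\alpha f_n\rangle_F\langle W_\alpha f_m\rangle_F\Big].$$

The sums end at the bandwidth, which is sent to infinity last. $T_c$ is the supremum of the temperatures at which $Q<0$ for some d-wave $f$.

For a fourfold symmetric $W$, the term in $P$ vanishes on all such $f$. The centers can then only increase $Q$, so $T_c\le T_0$.

In general, choose $f_n=\phi b_n$ and put $\ell(T)=\sum_nc_nb_n=\ln\coth(\pi T/\omega_c)$. Then

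$$Q/\pi=T\ell(1-\lambda\ell)-x\eta^2S/4N_0,\qquad \lambda\,\ell(T_0)=1.$$

For $T\ge T_0$, concavity of tanh gives $0\le\ell(T_0)-\ell(T)\le\ln(T/T_0)$. The first term is thus at most $T\ln(T/T_0)$, which proves Eq. (7).

At $x=0$ and $T=T_0$, this $f$ is the nondegenerate zero mode of $Q$. First-order perturbation theory, with $-T\ell'=y/\sinh y$, gives Eq. (6).

### B. The Closed Form

Let $\Pi_\pm$ project on positive and negative frequencies. Equation (4) reads $t=M^{-1}\sin\delta$, with $M=e^{-i\delta}\Pi_++e^{i\delta}\Pi_-$. We invert $M$ by the factorization method of [11].

Take a smooth path. On the unit circle $\Phi=u+i\delta$ with $u$ real. Multiplication by $E=e^\Phi$ or $E^{-1}$ preserves the range of $\Pi_+$, and their complex conjugates preserve the range of $\Pi_-$. Since $M=e^u(E^{-1}\Pi_++\bar E^{-1}\Pi_-)$, its inverse is $(E\Pi_++\bar E\Pi_-)e^{-u}$. Also $2ie^{-u}\sin\delta=\bar E^{-1}-E^{-1}$. Therefore

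$$2i\,\Pi_+t\,\Pi_+=E\,\Pi_+\bar E^{-1}\Pi_+-\Pi_+,\qquad 2i\,\Pi_+t\,\Pi_-=-E\,\Pi_+E^{-1}\Pi_-.$$

Summing the matrix elements into generating functions gives

$$2i\sum_{n,m\ge0}t_{nm}z^n\bar z'^m=\frac{e^{X+iY}-1}{1-z\bar z'},\qquad 2i\sum_{n,m\ge0}t_{n,-1-m}z^nz'^m=\frac{e^{Z}-1}{z-z'}, \tag{17}$$

where $Z=\Phi(z)-\Phi(z')$. Each element depends continuously on finitely many $\delta_l$, so Eq. (17) extends to paths with jumps. The rows with $n<0$ follow by conjugation.

The integral of $z^n\bar z^m$ over our disk is $b_n$ if $n=m$ and zero otherwise. For each path, then,

$$A=\frac2{\pi^2}\iint\left[\frac{|e^{X+iY}-1|^2}{|1-z\bar z'|^2}+\frac{|e^Z-1|^2}{|z-z'|^2}\right],\qquad B=\frac4{\pi^2}\iint\frac{1-e^X\cos Y}{|1-z\bar z'|^2}.$$

Now symmetrize in $z\leftrightarrow z'$, which reverses $X$ and $Z$ and fixes $Y$. The formula for $B$ becomes Eq. (9). The two numerators in $A$ become

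$$2\sinh^2X+2(1-\cosh X\cos Y)\qquad\text{and}\qquad 2\sinh^2X-2\,{\rm Re}(\cosh Z-1).$$

A common rotation of $z$ and $z'$ preserves both the measure and $|z-z'|$. The function $\cosh Z-1$ is holomorphic, so its average over such rotations is its value at the origin, which is zero. That term drops out. Subtracting $B$ and averaging over paths gives Eq. (8).

### C. The Lower Bound

We first show that, for real $X,Y$ and $0\le\kappa\le1$,

$$\sinh^2X-\kappa(1-\cosh X\cos Y)\ \ge\ X^2-\tfrac12\kappa(Y^2-X^2). \tag{18}$$

Both sides are linear in $\kappa$, and the case $\kappa=0$ is clear, so take $\kappa=1$. With $g=\cosh X-1\ge0$ and $v=1-\cos Y\in[0,2]$, the difference of the two sides is

$$3(g-X^2/2)+g(g-v)+(Y^2/2-v).$$

If $g\ge2$, all three terms are non-negative. If $g<2$, use the series

$$\tfrac12\arccos^2(1-v)=\sum_{j\ge1}\frac{(2v)^j}{j^2\binom{2j}{j}}=v+\frac{v^2}6+\frac{2v^3}{45}+\cdots.$$

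Its terms are positive, so $Y^2/2-v\ge v^2/6+2v^3/45$. At argument $-g$ the series sums to $-X^2/2$ and alternates with decreasing terms, so $g-X^2/2\ge g^2/6-2g^3/45$. The difference is therefore at least

$$\tfrac16(3g-v)^2+\tfrac2{45}(v^3-3g^3).$$

If $v\ge3g/2$, both terms are non-negative. Otherwise the first is at least $3g^2/8$, which exceeds $2g^3/15$. This proves Eq. (18).

Insert Eq. (18) and $\sinh^2X\ge X^2$ in Eqs. (8) and (9). Since $X$ and $Y$ are linear in $\delta$, it follows that on every path $S$ is at least its own quadratic Taylor term.

That term can be read from the expansion $t=\delta+i\delta s\delta+\cdots$. It equals $\sum_l[a_l-(1+\kappa)d_l]|q_l|^2$, where we used $\sum_ns_ns_{n-l}b_n^2=d_l$. Averaging with the non-negative path weights and noting that $a_0=d_0$ gives Eq. (10).

For $l\ge1$, each of the $l$ terms of $a_l$ with $0\le n<l$ is at least $R^{2l}/l^2$. Also $d_l<2R^{2l}\sum_{n\ge l}[4n(n+1)]^{-1}=R^{2l}/2l$. Hence $a_l>2d_l$, and the brackets in Eq. (10) are positive.

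### D. The Dimer Form Factor

Put $C=(\cos k_x+\cos k_y)/2$, so that $W_x\propto D^2(1+C+D)$. Terms odd in $D$ average to zero, and

$$1+\kappa=\frac{\langle D^2(1+C)\rangle_F}{\langle D^4\rangle_F}\cdot\frac{\langle D^4(1+C)\rangle_F}{\langle D^4\rangle_F}. \tag{19}$$

On the surface (12), $D^2=C^2-3C+3m/2$. The variable $C$ rises from $C_a=(3m-2)/10\in[-0.05,-0.02]$ at the antinode to $C_n<0.339$ at the node.

Write $|D|=D_a\cos\theta$, with $D_a=1+C_a$ and $0\le\theta\le\pi/2$. Then

$$D_a^2\sin^2\theta=(C-C_a)(3-C-C_a),\qquad \sin^2k_x\sin^2k_y=5(C-C_a)(C-5C_a).$$

The Fermi surface measure is proportional to $dD/[(3-2C)|\sin k_x\sin k_y|]$. It therefore equals $\rho\,d\theta$, with

$$\rho^2\propto\frac{3-C-C_a}{(3-2C)^2(C-5C_a)}.$$

We have $d\ln\rho^2/dC<-1/3.1+4/2.32-1/0.59<0$, so $\rho$ decreases with $\theta$.

The two factors in Eq. (19) are averages of the increasing functions $(1+C)/D^2$ and $1+C$, with weight $\rho\cos^4\theta$. By Chebyshev's integral inequality, replacing $\rho$ by a constant can only increase them.

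Moreover, $C$ is convex in $\sin^2\theta$ and lies below its chord, so $1+C\le D_a(1+0.41\sin^2\theta)$. The remaining integrals are elementary and give

$$1+\kappa\le\tfrac43\left(1+\tfrac{0.41}4\right)\left(1+\tfrac{0.41}6\right)<1.6.$$

Finally, $D^2$ and $D^2(1+C)$ both decrease with $C$. Chebyshev's inequality then gives $\langle W_x\phi^2\rangle_F\ge1$, and so $\eta^2\ge1/(1+\kappa)>0.6$.

### E. The Two Examples

For the center of Eq. (3), paths without jumps have $t=0$. At order $J^2$ the center is filled during one interval, of length $\tau=\vartheta/2\pi T$. After integration over its starting time, the weight is

$$\frac{J^2}{T}\,\frac{e^{-\varepsilon\tau}}{1+e^{-\varepsilon/T}}\left[\frac{\pi N_0T}{\sin(\vartheta/2)}\right]^2d\tau,\qquad 0<\tau<1/T.$$

Up to a rotation, $E=e^{i\vartheta/2}(1-ze^{-i\vartheta})/(1-z)$. Equation (17) gives $t_{nm}=\sin(\vartheta/2)\,e^{i(2m+1)\vartheta/2}$. Every $P_{nm}$ therefore has the same value,

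$$P=(\pi N_0J)^2\,(T/\varepsilon)\tanh(\varepsilon/2T),$$

and $\sigma_n\le|2n+1|P$. Since $\sum_nb_n=2L$ and $c_n\le R$, we find $A=16PL^2/\pi^2$ and $B\le8PRL/\pi^2$. This proves Eq. (14).

At the Toulouse point $q=\sqrt2\,N$, where $N(\tau)$ is the occupation of the resonant level. Put $\nu=\varepsilon/2\pi T$. For half-width $\pi T$, the level's Green function takes the values $1/[2\pi T(ij-\nu)]$, with $j$ a nonzero integer. Summing the density bubble by partial fractions gives, for $l\ge1$,

$$\langle|q_l|^2\rangle=\frac{F_l}{\pi^2\nu^2},\qquad F_l=\frac1{l(l+1)}\sum_{j=1}^l\frac{j\nu^2}{j^2+\nu^2}.$$

The partition function is proportional to $e^{-\pi\nu}\prod_{j\ge1}(1+\nu^2/j^2)=\int_0^1e^{-2\pi\nu\bar N}d\bar N$. The time average $\bar N$ of the occupation thus has a truncated exponential distribution, and $\langle q_0^2\rangle<1/\pi^2\nu^2$.

As $R\to1$, $d_0\to\pi^2/4$ and $a_l\to(2/l)\sum_{n=0}^{l-1}(2n+1)^{-1}$. Equation (10) becomes

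$$\nu^2S\ \ge\ \frac2{\pi^2}\sum_{l\ge1}[a_l-(1+\kappa)d_l]F_l-\frac\kappa4.$$

For $\kappa\le0.6$, the first four brackets exceed 1.25, 0.94, 0.75 and 0.63. Each $F_l$ increases with $\nu$, and for $\nu\ge2$ the first four are at least 0.40, 0.30, 0.22 and 0.17. The omitted terms are positive, so $\nu^2S>0.213-0.150$. The retained coefficients are continuous in $R$, which proves Eq. (15).

### F. The Ceiling

We use the method of Gaussian domination [19]. The factor (2) results from integrating out an ohmic set of oscillators with potential energy $\sum_jK_j(\xi_j-\delta)^2/2$ [17].

Replace $\delta$ by $\delta+h(\tau)$ in this coupling alone, with $h$ real. At each instant, the total Hamiltonian is unitarily equivalent to the original one through a translation of all the $\xi_j$. The Trotter formula and Hölder's inequality for traces then show that the partition function cannot increase. Expanding the square in Eq. (2) gives

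$$\Big\langle\exp\Big(-8\sum_{l>0}l\,{\rm Re}\,\bar h_l\delta_l\Big)\Big\rangle\le\exp\Big(4\sum_{l>0}l|h_l|^2\Big).$$

Choose $\bar h_l=\mp i(z^l-z'^l)/2l$. This yields

$$\langle e^{\pm2X}\rangle\le\exp\sum_{l>0}\frac{|z^l-z'^l|^2}{l}=\frac{|1-z\bar z'|^2}{V},\qquad V=(1-|z|^2)(1-|z'|^2).$$

Since $|1-z\bar z'|^2=V+|z-z'|^2$, it follows that $\langle\sinh^2X\rangle\le|z-z'|^2/2V$. Equation (8) now gives

$$G\le\frac4{\pi^2}\iint\left[\frac1V-\frac1{2|1-z\bar z'|^2}\right]=\frac4{\pi^2}\left(L^2-\frac{d_0}4\right),$$

which is Eq. (16).

If $\delta$ is a harmonic coordinate whose mass and stiffness tend to zero, the $\delta_l$ with $l>0$ become independent Gaussians with $\langle|\delta_l|^2\rangle=1/4l$. Every inequality in this section then becomes an equality.

## REFERENCES

1. T. H. Geballe, B. Y. Moyzhes and P. H. Dickinson, arXiv:cond-mat/9904435.
2. T. H. Geballe and G. Koster, arXiv:cond-mat/0604026. See also T. H. Geballe and S. A. Kivelson, arXiv:1406.3759.
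3. C. S. Ting, D. N. Talwar and K. L. Ngai, Phys. Rev. Lett. **45**, 1213 (1980); S. N. Burmistrov and L. B. Dubovskii, arXiv:2504.18963.
4. H.-B. Schüttler, M. Jarrell and D. J. Scalapino, Phys. Rev. B **39**, 6501 (1989).
5. A. G. Mal'shukov, Solid State Commun. **77**, 57 (1991).
6. M. Dzero and J. Schmalian, Phys. Rev. Lett. **94**, 157003 (2005).
7. V. Oganesyan, S. Kivelson, T. Geballe and B. Moyzhes, Phys. Rev. B **65**, 172504 (2002).
8. G. Bergmann and D. Rainer, Z. Phys. **263**, 59 (1973); A. J. Millis, S. Sachdev and C. M. Varma, Phys. Rev. B **37**, 4975 (1988); K. V. Grigorishin and B. I. Lev, arXiv:1304.0113.
9. M. L. Kulić and O. V. Dolgov, arXiv:cond-mat/9904407.
10. A. Kemper et al., arXiv:0807.0195; A. T. Rømer, P. J. Hirschfeld and B. M. Andersen, arXiv:1712.07914.
11. P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969); D. R. Hamann, Phys. Rev. B **2**, 1373 (1970).
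12. C. C. Yu and P. W. Anderson, Phys. Rev. B **29**, 6165 (1984).
13. G. Yuval and P. W. Anderson, Phys. Rev. B **1**, 1522 (1970). For the charge version of the Kondo model, see A. Taraphder and P. Coleman, Phys. Rev. Lett. **66**, 2814 (1991).
14. A. V. Balatsky, I. Vekhter and J.-X. Zhu, Rev. Mod. Phys. **78**, 373 (2006).
15. L. S. Borkowski and P. J. Hirschfeld, arXiv:cond-mat/9401062.
16. O. K. Andersen, A. I. Liechtenstein, O. Jepsen and F. Paulsen, J. Phys. Chem. Solids **56**, 1573 (1995).
17. A. J. Leggett et al., Rev. Mod. Phys. **59**, 1 (1987).
18. R. Kaneko and M. Imada, arXiv:2606.08181.
19. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
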